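# Quadratic suppression of the sudden change of quantum discord by weak measurements

Claude

*Autonomous unpublished manuscript*

We study the sudden change of two-qubit quantum discord under measurements of finite strength $x$, for general initial states and general Markovian evolutions. It has been reported that weak measurements remove the sudden change. We show that this fails for the Bell diagonal states on which the report was based, but holds for almost every initial state once $x$ is below an explicit state-dependent threshold. The suppression obeys a sharp law: for a random initial state, the mean number of sudden changes is $\kappa\tanh^2x+o(x^2)$, with $\kappa$ given by an explicit integral. We determine which local environments have $\kappa>0$. For the phase flip channel, the probability of a sudden change at any time is of exact order $\tanh^2x$. For X states, a sign rule decides whether the sudden change survives, and the transition time in general depends on $x$.

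## I. INTRODUCTION

Quantum discord is the part of the mutual information of a bipartite state that cannot be extracted by measuring one subsystem [1,2]. It can be present without entanglement, and its behavior in noisy environments has been studied extensively.

One feature of this behavior is the sudden change, a jump in the time derivative of the discord along a smooth evolution. It was predicted for Bell diagonal states under local Pauli channels [3,4] and observed experimentally [5]; see Ref. [6] for a review. How typical it is has been less clear. Pinto, Karpat and Fanchini found numerically that a small perturbation can remove it, and conjectured that it occurs only on a set of initial states of measure zero [7]. For states with maximally mixed marginals, Lim and Joynt traced it to a crossing of singular values, which is avoided when a symmetry is broken [8]. For X states, Yurischev distinguished jumps of the optimal measurement from continuous transitions of Landau type [9].

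The discord also depends on the kind of measurement. Using the weak measurements of Refs. [10,11], Singh and Pati defined the super quantum discord (SQD) [12]. It is known in closed form for Bell diagonal states [13], and has been reduced to a one-variable optimization for X states [14]. From plots for one Bell diagonal state, Bai, Qin and Yan [15] concluded that the sudden change is absent when the measurement is weak, and that the strength does not affect the transition time when it is present.

In this paper, we treat this question on the whole fifteen-dimensional state space. Neither conclusion of Ref. [15] holds for all states. We prove that the first holds for almost every state, and we find the exact rate at which the exceptional set shrinks. The law also shows that the analogue for the SQD of the conjecture of Ref. [7] fails at every $x>0$ and is recovered only as $x\to0$. To our knowledge, no such law has been given before. All results are analytical, and the proofs are in the Appendix.

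## II. SUPER QUANTUM DISCORD AT SMALL MEASUREMENT STRENGTH

We use natural logarithms. A two-qubit state can be written as

$$\rho=\rho_A\otimes\rho_B+\frac14\sum_{i,j}K_{ij}\,\sigma_i\otimes\sigma_j , \tag{1}$$

where $\rho_A$ and $\rho_B$ have Bloch vectors $a$ and $b$, and $K$ is the covariance matrix. Let $\Omega$ be the set of full-rank states. The volume element $d\rho=d^3a\,d^3b\,d^9K$ is proportional to the Hilbert–Schmidt measure.

A weak measurement of qubit $B$ along a unit vector $n$ has operators [11]

$$P(\pm x)=\sqrt{\frac{1\mp\lambda}{2}}\,\Pi_0+\sqrt{\frac{1\pm\lambda}{2}}\,\Pi_1,\qquad \lambda=\tanh x, \tag{2}$$

where $\Pi_1-\Pi_0=n\cdot\sigma$. We take $x>0$ and put $\varepsilon=\lambda^2$. The outcome probabilities and the conditional Bloch vectors of $A$ are

$$p_\pm=\frac{1\pm\lambda\, b\cdot n}{2},\qquad a_\pm=a\pm\frac{\lambda Kn}{1\pm\lambda\, b\cdot n}. \tag{3}$$

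Let $\varphi(r)=\frac12[(1+r)\ln(1+r)+(1-r)\ln(1-r)]$. The SQD is [12]

$$D_w=\mathcal I(\rho)-\max_n J_\lambda(\rho,n),\qquad J_\lambda=p_+\varphi(|a_+|)+p_-\varphi(|a_-|)-\varphi(|a|), \tag{4}$$

where $\mathcal I$ is the mutual information. The vectors $\pm n$ define the same measurement axis.

A *sudden change* is a time $t>0$ at which $D_w(\rho(t))$ is not differentiable. Since $\mathcal I$ is analytic on $\Omega$, sudden changes come only from the maximization.

Let $G(a)$ be the Hessian of $a\mapsto\varphi(|a|)$, which is the Bogoliubov–Kubo–Mori metric of a qubit [16]. With $r=|a|$, its eigenvalue along $a$ is $\varphi''(r)=1/(1-r^2)$. Its eigenvalue perpendicular to $a$ is $h(r)=\operatorname{artanh}(r)/r$. Define

$$M=K^{T}G(a)K,\qquad g(\rho)=1-\frac{m_2}{m_1}, \tag{5}$$

where $m_1\ge m_2\ge m_3$ are the eigenvalues of $M$, and $g=0$ if $M=0$. Appendix A shows that $m_1\le1$ and

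$$J_\lambda=\sum_{l\ge1}\varepsilon^lQ_l(n),\qquad Q_1=\tfrac12 n^TMn,\qquad |Q_l(n)|\le\tfrac12(2l-1)m_1 , \tag{6}$$

where $Q_l$ is a homogeneous polynomial of degree $2l$. The bound is uniform in the state and gives the following criterion.

**Result 1.** *If $\rho\in\Omega$ and $g(\rho)>50\tanh^2x$, then the optimal axis is unique and $D_w$ is real analytic near $\rho$.*

The criterion excludes transitions of Landau type as well as sudden changes.

## III. DYNAMICS OF THE SUPER QUANTUM DISCORD UNDER MARKOVIAN NOISE

We consider evolutions $\rho(t)=e^{t\mathcal L}\rho$, where $\mathcal L$ is any time-independent Lindblad generator on two qubits. The map $e^{t\mathcal L}$ is affine and invertible, so it takes $\Omega$ into $\Omega$. For independent local environments,

$$\dot a=\Gamma_Aa+d_A,\qquad \dot b=\Gamma_Bb+d_B,\qquad \dot K=\Gamma_AK+K\Gamma_B^T . \tag{7}$$

The phase flip channel has $\Gamma_A=\Gamma_B=-\gamma\,\mathrm{diag}(1,1,0)$ and $d_A=d_B=0$. The bit flip and bit-phase flip channels are equivalent to it by local rotations.

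We begin with Bell diagonal states, for which $a=b=0$ and $K=\mathrm{diag}(c_1,c_2,c_3)$. Suppose that $|c_1|\ge|c_2|$ and $|c_1|>|c_3|>0$. Under the phase flip channel, the formula of Ref. [13] reads

$$D_w=\mathcal I-\varphi\big(\lambda\max\{e^{-2\gamma t}|c_1|,|c_3|\}\big).$$

At $t_c=(2\gamma)^{-1}\ln|c_1/c_3|$, the slope of $D_w$ therefore drops by

$$2\gamma\lambda|c_3|\operatorname{artanh}(\lambda|c_3|)>0 . \tag{8}$$

The sudden change is present for every $x>0$. In Fig. 1 of Ref. [15], where $c_3=0.6$ and $x=0.5$, the jump is about one fifth of its projective value.

General states behave differently. By Result 1, a sudden change at small $x$ requires $m_1\approx m_2$, and the equality $m_1=m_2$ imposes two real conditions [17]. We introduce coordinates adapted to these conditions:

$$K=G(a)^{-1/2}OM^{1/2},\qquad 
M=R\begin{pmatrix}m+2\,\mathrm{Re}\,w&2\,\mathrm{Im}\,w&0\\ 2\,\mathrm{Im}\,w&m-2\,\mathrm{Re}\,w&0\\0&0&m_3\end{pmatrix}R^T . \tag{9}$$

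Here $O,R\in O(3)$, $w\in\mathbb C$ and $m-2|w|>m_3>0$, so that $m_{1,2}=m\pm2|w|$. We write the state as $\rho(s,w)$, with $s=(a,b,O,R,m,m_3)$. The columns of $R$ are denoted by $e_1,e_2,e_3$.

At the degenerate state $\rho(s,0)$, define the complex numbers

$$\omega=\tfrac14\big(e_1^T\dot Me_1-e_2^T\dot Me_2+2i\,e_1^T\dot Me_2\big),\qquad q=k^3\big[\beta(r)k-2\alpha(r)\tilde b\,\big], \tag{10}$$

where $k=r^{-1}a^TK(e_1+ie_2)$, $\tilde b=b\cdot(e_1+ie_2)$, and

$$\alpha=\frac{\varphi'''}{6}-\frac{h'\varphi''}{2h}=\frac{2r^3}{45}+O(r^5),\qquad
\beta=\frac{\varphi''''}{24}-\frac{h''\varphi''}{4h}+\frac{h'\varphi''^{\,2}}{8rh^2}=\frac{53r^4}{945}+O(r^6). \tag{11}$$

These quantities have a simple meaning. At leading order in $x$, the optimal axis is ambiguous only at the point $w=0$. The next order opens this point into a segment of length $|q|\tanh^2x$ in the $w$ plane. The state moves in this plane with velocity $\omega$, and a sudden change occurs when it crosses the segment.

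Now let the initial state be random, with a bounded continuous probability density $f$ on $\Omega$. Let $f_t$ be the density of $\rho(t)$. We denote by $N_T$ the number of sudden changes in $(0,T]$, and put

$$P_T=\mathrm{Prob}(N_T\ge1),\qquad g_T=\inf_{0\le t\le T}g(\rho(t)).$$

Constants $C$ may depend on $\mathcal L$, $T$ and $f$, but not on $x$ or on the state.

**Result 2.** *For every $\mathcal L$ and every $0<T<\infty$, the following statements hold.*

*(i) $\mathrm{Prob}(g_T<\delta)\le C\delta$ for all $\delta>0$. Hence almost every initial state has $g_T>0$, and its SQD is analytic on $[0,T]$ whenever $\tanh^2x<g_T/50$.*

*(ii) As $x\to0$,*

$$\langle N_T\rangle=\kappa_T\tanh^2x+o(x^2), \tag{12}$$

*with the finite constant*

$$\kappa_T=\int_0^Tdt\int d\mu(s)\,f_t(\rho(s,0))\,|q|\,\big|\mathrm{Re}(e^{-i\chi}\omega)\big|,\qquad \chi=\tfrac12\arg q. \tag{13}$$

*Here*

$$d\mu=\frac{32\pi^3(m-m_3)^2}{(\det G)^{3/2}\,m\sqrt{m_3}}\;d^3a\,d^3b\,dO\,dR\,dm\,dm_3,\qquad 0<m_3<m,$$

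*and $dO$, $dR$ are normalized Haar measures.*

*(iii) There is a bound $N_T\le N_*$ independent of the state and of $x$. Thus $\langle N_T\rangle/N_*\le P_T\le\langle N_T\rangle$.*

Result 2 allows interactions between the qubits and collective noise. For local environments, we can decide exactly when the quadratic term is present.

**Result 3.** *Suppose that the evolution has the local form (7), and that $f$ is positive at the maximally mixed state.*

*(i) $\kappa_T=0$ if and only if qubit $A$ evolves unitarily and $\Gamma_B+\Gamma_B^T$ is a multiple of the identity. In every other case, $P_T$ is of exact order $x^2$ as $x\to0$.*

*(ii) For the phase flip channel, Result 2 also holds with $T=\infty$, and $0<\kappa_\infty<\infty$. For the Hilbert–Schmidt measure, there are constants $c,C>0$ such that*

$$c\tanh^2x\le P_\infty\le C\tanh^2x\qquad\text{for all }x>0. \tag{14}$$

Finally, we consider X states under the phase flip channel. They have measure zero, and their symmetry lets $m_1$ and $m_2$ cross exactly. Take a full-rank state with Bloch vectors $a\hat z$ and $b\hat z$, where $a>0$, and with $K=\mathrm{diag}(K_1,K_2,K_3)$. Assume that

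$$|K_1|>|K_2|,\qquad h(a)K_1^2>m:=\frac{K_3^2}{1-a^2}>0 .$$

The crossing occurs at $t_0=(4\gamma)^{-1}\ln(hK_1^2/m)$. There $q=K_3^3(\beta K_3-2\alpha b)$ is real.

**Result 4.** *For each such state and all sufficiently small $x>0$, there is no sudden change if $q<0$. If $q>0$ there is exactly one, at $t_c=t_0+t_1\tanh^2x+O(x^4)$, where*

$$t_1=\frac1{2\gamma m}\left[\frac{h'm^2}{8ah^2}-\frac{b^2m}{2}+\frac{b\varphi'''K_3^3}{3}-\frac{\varphi''''K_3^4}{24}\right], \tag{15}$$

*and all functions are evaluated at $a$.*

Both cases occur. For fixed $bK_3\ne0$ and small $a$, Eq. (11) shows that $q$ has the sign of $-bK_3$. Moreover, $t_1\to-b^2/(4\gamma)$ as $a\to0$. So the transition time, which is independent of $x$ for Bell diagonal states, depends on $x$ in general.

## IV. CONCLUSION

We have determined how weak measurements affect the sudden change of two-qubit discord. For almost every initial state, a sufficiently weak measurement removes it on any finite time interval, and at all times for the phase flip channel. The mean number of sudden changes vanishes as $\kappa\tanh^2x$. Bell diagonal states are exceptional and keep their sudden change at every strength.

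Equation (13) also separates the roles of the correlations and of the environment, a question raised in Ref. [15]. The state alone fixes the length and direction of the segment through $q$. The environment supplies the velocity $\omega$ across it.

We have not evaluated $\kappa$ numerically. For the probability $P_T$ we have obtained the exact order, whereas the exact constant refers to the mean number $\langle N_T\rangle$.

## APPENDIX

### A. Expansion in the strength and proof of Result 1

For a positive definite matrix $\varrho$ and Hermitian $Y,Z$, put

$$\langle Y,Z\rangle_\varrho=\int_0^\infty\mathrm{Tr}\big[(\varrho+u)^{-1}Y(\varrho+u)^{-1}Z\big]\,du .$$

This is the Hessian of $\mathrm{Tr}\,\varrho\ln\varrho$. Hence $y^TGy=\langle Y,Y\rangle_{\rho_A}$ for $Y=y\cdot\sigma/2$. We have $\langle\varrho,Z\rangle_\varrho=\mathrm{Tr}Z$, and $\langle Y,Z\rangle_\varrho\ge0$ for $Y,Z\ge0$. Also, $\langle Y,Y\rangle_\varrho$ is decreasing in $\varrho$ and homogeneous of degree $-1$. The last two properties give

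$$\pm\dot\rho_A\le c\rho_A\quad\Longrightarrow\quad\pm\dot G\le cG . \tag{A1}$$

For $|v|\le1$, let $Y=(Kv)\cdot\sigma/2$ and

$$X=\mathrm{Tr}_B[\rho(I\otimes v\cdot\sigma)]=(b\cdot v)\rho_A+Y.$$

Then $\pm X\le|v|\rho_A$. For $|v|=1$,

$$0\le\langle\rho_A-X,\rho_A+X\rangle_{\rho_A}=1-(b\cdot v)^2-v^TMv ,$$

so $m_1\le1$.

For $|v|<1$, put $p=1+b\cdot v$ and $\Phi(v)=p\,S(\rho_A+Y/p\,\|\,\rho_A)$, where $S(\cdot\|\cdot)$ is the relative entropy. Then $J_\lambda=\frac12[\Phi(\lambda n)+\Phi(-\lambda n)]$. Taylor's formula gives

$$\Phi(v)=\int_0^1(1-\tau)\langle Y,Y\rangle_{\rho_A+Z}\,d\tau,\qquad Z=(1-\tau)(b\cdot v)\rho_A+\tau X .$$

Since $\pm Z\le|v|\rho_A$, the matrix $(\rho_A+u)^{-1/2}Z(\rho_A+u)^{-1/2}$ has norm at most $|v|$. Expand both resolvents in this matrix. The part of $\Phi$ of degree $j+2$ in $v$ consists of $j+1$ terms, each bounded by $\frac12|v|^jv^TMv$. This proves Eq. (6).

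Now assume $g>50\varepsilon$, which forces $\varepsilon<1/50$. Write $J_\lambda/\varepsilon=\frac12n^TMn+E(n)$. On a great circle with angle $\theta$, $Q_l$ is a trigonometric polynomial of degree at most $l$ in $\psi=2\theta$. Bernstein's inequality gives

$$|\partial_\psi^jE|\le E_j:=\frac{m_1}2\sum_{l\ge2}l^j(2l-1)\varepsilon^{l-1}.$$

Therefore

$$4(E_0+E_1+E_2)=m_1\varepsilon\,(42+130\varepsilon+294\varepsilon^2+\cdots)<50\,m_1\varepsilon<m_1-m_2 .$$

An optimal $n_*$ satisfies $n_*^TMn_*\ge m_1-4E_0$. Restrict $M$ to any plane containing $n_*$. The larger eigenvalue of the restriction is at least $m_1-4E_0$. The smaller is at most $m_2$, by interlacing. Their difference $\delta$ thus exceeds $4(E_1+E_2)$.

On the corresponding great circle, with a suitable origin of $\psi$,

$$J_\lambda/\varepsilon=\text{const}+\tfrac14\delta\cos\psi+E .$$

All critical points lie in the two arcs $|\sin\psi|\le4E_1/\delta$. On these arcs $|\cos\psi|>4E_2/\delta$, so the second derivative is negative on one and positive on the other. The circle therefore carries exactly one locally maximal axis, and the maximum is nondegenerate.

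This holds for every great circle through $n_*$. Hence the optimal axis is unique and its Hessian is negative definite. The analytic implicit function theorem completes the proof. ∎

### B. Proof of Result 2

The counting follows the idea of the Kac–Rice formula. We may assume $\varepsilon$ is small, except in Step 1, which holds for all $x$.

*Step 1: a uniform bound.* The real field with the exponential function and the restricted analytic functions is o-minimal [18]. In an o-minimal structure, a definable function of one variable is differentiable outside a finite set. Also, a definable family of finite sets has bounded cardinality [19].

For $0\le t\le T+1$, the function $(\rho,\lambda,t)\mapsto\max_nJ_\lambda(e^{t\mathcal L}\rho,n)$ is definable in this structure. This proves (iii).

*Step 2: the volume near a degeneracy.* Put $L=G^{1/2}K=OM^{1/2}$. The Jacobian of the singular value decomposition is [20]

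$$d^9L=4\pi^4(m_1m_2m_3)^{-1/2}\prod_{i<j}(m_i-m_j)\,dm_1dm_2dm_3\,dO\,dR .$$

We have $d^9K=(\det G)^{-3/2}d^9L$ and $(m_1-m_2)\,dm_1dm_2=16|w|\,d|w|\,dm$. A uniform phase of $w$ can be absorbed in $R$. So integration over states is given by

$$d\rho=\frac{32\pi^3(m_1-m_3)(m_2-m_3)}{(\det G)^{3/2}\sqrt{m_1m_2m_3}}\;d^3a\,d^3b\,dO\,dR\,dm\,dm_3\,d^2w . \tag{B1}$$

On $\Omega$, this density is at most $C(1-r)^{3/2}m_3^{-1/2}$. At $w=0$ it is the density of $\mu$.

The velocities $\dot a$ and $\dot K$ are bounded on $\Omega$. Equation (A1) and $\|G^{1/2}K\|\le1$ then give $\|\dot M\|\le C/(1-r)$.

Suppose that $g\le50\varepsilon$ at some time. At every time within $\varepsilon$ of it, the state lies in

$$B_\varepsilon=\Big\{\rho\in\Omega:\ m_1-m_2\le\frac{C_1\varepsilon}{1-r}\Big\} \tag{B2}$$

for a suitable constant $C_1$. Indeed, if $1-r\ge2\varepsilon\sup|\dot a|$, then $1-r$ changes by at most a factor of two during this interval, and the bound on $\dot M$ applies. Otherwise (B2) follows from $m_1\le1$.

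By (B1),

$$\mathrm{vol}(B_\varepsilon)\le C\varepsilon^2\int_0^1\!\!\int_0^1(1-r)^{-1/2}m_3^{-1/2}\,dr\,dm_3\le C\varepsilon^2 . \tag{B3}$$

The densities $f_t$ are uniformly bounded for $t\le T+1$. A trajectory with $g_T<50\varepsilon$ spends at least time $\varepsilon$ in $B_\varepsilon$. Hence

$$\varepsilon\,\mathrm{Prob}(g_T<50\varepsilon)\le\int_0^{T+1}\mathrm{Prob}\big(\rho(t)\in B_\varepsilon\big)\,dt\le C\varepsilon^2 .$$

Together with Result 1, this proves (i).

*Step 3: the fourth-order term.* Let $H_j(y)$ be the term of degree $j$ in the Taylor expansion of $\varphi(|a+y|)$. Since $\Phi(v)=\sum_{j\ge2}H_j(Kv)(1+b\cdot v)^{1-j}$, we obtain

$$Q_2=(b\cdot n)^2H_2-2(b\cdot n)H_3+H_4,\qquad y=Kn . \tag{B4}$$

In components parallel and perpendicular to $a$,

$$H_2=\tfrac12\big(\varphi''y_\parallel^2+hy_\perp^2\big),\qquad H_3=\tfrac16\varphi'''y_\parallel^3+\tfrac12h'y_\parallel y_\perp^2,$$

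$$H_4=\tfrac1{24}\varphi''''y_\parallel^4+\tfrac14h''y_\parallel^2y_\perp^2+\frac{h'}{8r}y_\perp^4 .$$

At $\rho(s,0)$, consider the circle $n_\theta=e_1\cos\theta+e_2\sin\theta$. On it $2H_2=m$, so $y_\perp^2=(m-\varphi''y_\parallel^2)/h$. Substitution gives

$$Q_2=\beta y_\parallel^4-2\alpha(b\cdot n_\theta)y_\parallel^3+(\text{terms of degree at most two in }n_\theta).$$

Here $y_\parallel=\mathrm{Re}(k^*e^{i\theta})$ and $b\cdot n_\theta=\mathrm{Re}(\tilde b^*e^{i\theta})$. Thus, with $\psi=2\theta$ and some $q_1\in\mathbb C$,

$$Q_2(n_\theta)=\text{const}+\mathrm{Re}(q_1^*e^{i\psi})+\tfrac18\mathrm{Re}(q^*e^{2i\psi}). \tag{B5}$$

*Step 4: the local count.* Let $\nu_\varepsilon(\rho)$ be the number of sudden changes in $(0,\varepsilon]$ for the trajectory starting at $\rho$. Fix $s$ with $\rho(s,0)\in\Omega$, and fix $\zeta\in\mathbb C$. The function

$$F=\varepsilon^{-1}J_\lambda\big(e^{\varepsilon\tau\mathcal L}\rho(s,\varepsilon\zeta),n\big),\qquad 0\le\tau\le1,$$

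is jointly analytic in $(\varepsilon,\tau,n)$ near $\varepsilon=0$.

Write $n=\sqrt{1-z^2}\,n_\theta+ze_3$. At $\varepsilon=0$ we have $F=\frac12m-\frac12(m-m_3)z^2$. For small $\varepsilon$, the maximum over $z$ is therefore attained at a unique analytic $z=O(\varepsilon)$. Its value is $\frac12m+\varepsilon V+O(\varepsilon^2)$, where the error bound also holds for derivatives in $\tau$ and $\psi$. By (9), (10) and (B5),

$$V=V_0(\tau)+\mathrm{Re}\big[(\zeta+\tau\omega+q_1)^*e^{i\psi}\big]+\tfrac18\mathrm{Re}(q^*e^{2i\psi}).$$

Put $\zeta+\tau\omega+q_1=e^{i\chi}(u+iv)$ and $\psi=\chi+\vartheta$, with $\chi$ arbitrary if $q=0$. Then

$$V-V_0=u\cos\vartheta+v\sin\vartheta+\tfrac18|q|\cos2\vartheta . \tag{B6}$$

This is the potential of the Stoner–Wohlfarth model of a magnetic particle [21]. Its global maxima are as follows.

- If $u\ne0$, a maximum has $u\cos\vartheta>0$. As a function of $y=\sin\vartheta$, (B6) then equals $|u|\sqrt{1-y^2}+vy-|q|y^2/4$ plus a constant. This is strictly concave with an interior maximum, so the maximum is unique and nondegenerate.
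- If $u=0$ and $|v|>|q|/2$, the maximum is unique and nondegenerate, at $\sin\vartheta=\operatorname{sgn}v$.
- If $u=0$ and $|v|<|q|/2$, there are exactly two maxima. Both are nondegenerate, with $\sin\vartheta=2v/|q|$ and opposite nonzero values of $\cos\vartheta$.

Let $\mathcal P$ be the set of $\zeta$ for which the path $0\le\tau\le1$ meets the segment $\{u=0,\ |v|\le|q|/2\}$. It is a closed, possibly degenerate parallelogram of area $|q||\mathrm{Re}(e^{-i\chi}\omega)|$.

If $\zeta\notin\mathcal P$, the maximum is unique and nondegenerate for all $\tau\in[0,1]$. By compactness this persists for small $\varepsilon$, and $\nu_\varepsilon=0$.

If $\zeta$ is interior to $\mathcal P$, the path crosses the open segment once, at some $\tau\in(0,1)$. There the difference between the two local maxima has $\tau$-derivative $2\,\mathrm{Re}(e^{-i\chi}\omega)\cos\vartheta\ne0$. By the implicit function theorem, the two maxima and their transversal crossing persist for small $\varepsilon$. At the other values of $\tau$ the maximum stays unique and nondegenerate, so $\nu_\varepsilon=1$.

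We conclude that

$$\nu_\varepsilon(\rho(s,\varepsilon\zeta))\to\mathbf 1_{\mathcal P}(\zeta)\qquad\text{for almost every }\zeta. \tag{B7}$$

*Step 5: integration.* Each sudden change in $[\varepsilon,T]$ contributes exactly $\varepsilon$ to $\int_0^T\nu_\varepsilon(\rho(t))\,dt$. Hence

$$\Big|N_T-\frac1\varepsilon\int_0^T\nu_\varepsilon(\rho(t))\,dt\Big|\le\nu_\varepsilon(\rho(0))+\nu_\varepsilon(\rho(T)).$$

The function $\nu_\varepsilon$ is uniformly bounded by Step 1. It vanishes outside $B_\varepsilon$ by Result 1 and Step 2. So (B3) gives

$$\frac{\langle N_T\rangle}{\varepsilon}=\frac1{\varepsilon^2}\int_0^Tdt\int f_t\,\nu_\varepsilon\,d\rho+O(\varepsilon).$$

Insert (B1) and substitute $w=\varepsilon\zeta$, which cancels the factor $\varepsilon^{-2}$. The integrand is at most $C(1-r)^{3/2}m_3^{-1/2}$. It vanishes unless $|\zeta|\le C/(1-r)$ and $r,|b|,m\le1$. This majorant is integrable, as in (B3).

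The density $f_t$ is continuous except where $\det(e^{-t\mathcal L}\rho)=0$. The function $\det(e^{-t\mathcal L}\rho(s,0))$ is analytic in $(s,t)$. It is not identically zero on any connected component of its domain, since each component contains points with $t=0$ and $\rho(s,0)$ close to $I/4$. Its zero set therefore has measure zero.

Dominated convergence and (B7) now give Eqs. (12) and (13), with $\kappa_T<\infty$. ∎

### C. Proof of Result 3(i)

From (7) and (9), at $w=0$ and for $i,j\in\{1,2\}$,

$$e_i^T\dot Me_j=m\big[(Oe_i)^TW(a)(Oe_j)+e_i^T(\Gamma_B+\Gamma_B^T)e_j\big],$$

where

$$W(a)=G^{-1/2}\big(\dot G+\Gamma_A^TG+G\Gamma_A\big)G^{-1/2}.$$

The orthonormal pairs $(e_1,e_2)$ and $(Oe_1,Oe_2)$ can be chosen independently. Rotating the second pair by $\pi/2$ reverses only its own contribution to $\omega$. Thus $\omega$ vanishes for all $O,R$ if and only if both $W(a)$ and $\Gamma_B+\Gamma_B^T$ are scalar matrices.

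A unitary evolution of $A$ gives $W=0$, by rotational covariance. Conversely, suppose that $W(a)$ is scalar for all small $a$. We use

$$G=I+\tfrac13(r^2I+2aa^T)+O(r^4).$$

At $a=0$ we find $\Gamma_A+\Gamma_A^T=-2\gamma_AI$ for some $\gamma_A$. The antisymmetric part of $\Gamma_A$ does not contribute to $W$. So $\dot G$, computed with $\dot a=d_A-\gamma_Aa$, must be proportional to $G$.

It follows that the traceless part of $d_Aa^T+ad_A^T-2\gamma_Aaa^T$ is $O(r^3)$. This forces $d_A=0$ and $\gamma_A=0$, so $A$ evolves unitarily.

In the exceptional case of Result 3(i), $\omega\equiv0$ and $\kappa_T=0$. In any other case, $\omega\ne0$ on a nonempty open set of $(a,O,R)$ with $a$ arbitrarily small. Within this set we can require $\alpha(r)\ne0$, by (11). We can also require $k\ne0$, since $k$ vanishes only when $Oe_3$ is parallel to $a$.

Neither $\omega$ nor $k$ depends on $b$, whereas $q$ is a nonconstant affine function of $\tilde b$. Hence $|q||\mathrm{Re}(e^{-i\chi}\omega)|>0$ for almost every $b$. For small $a$, $b$, $m$ and $t$ we also have $f_t(\rho(s,0))>0$. Therefore $\kappa_T>0$. ∎

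### D. Proof of Result 3(ii)

Put $\eta=e^{-\gamma t}$ and $\Delta=\mathrm{diag}(\eta,\eta,1)$. Then $a(t)=\Delta a$ and $K(t)=\Delta K\Delta$. The evolution is polynomial in $\eta\in(0,1]$, so Step 1 above bounds the number of sudden changes on the whole time axis.

*Regularity at late times.* Assume $\eta\le1/2$. Let $\rho_d$ be the diagonal part of $\rho_A$, and put $G_0=G(a_3\hat z)$. We have $\pm(\rho_A(t)-\rho_d)\le\eta\rho_d$. It follows that

$$\tfrac23G_0\le G(a(t))\le2G_0,\qquad\pm\dot\rho_A\le\gamma\rho_A(t).$$

Since $\Gamma_A$ commutes with $G_0$, these bounds and (A1) show that $W(a(t))$ is uniformly bounded. Hence $|e^T\dot Me|\le Cm_i$ for each unit eigenvector $e$ of $M$ with eigenvalue $m_i$. So $\ln(m_1/m_2)$ is uniformly Lipschitz in time.

*The probability of a small gap.* We claim that, for $\eta\le1/2$ and $\delta\le1/2$,

$$\mathrm{Prob}\big(g(\rho(t))\le\delta\big)\le C\delta^2\eta\,(1+|\ln\eta|). \tag{D1}$$

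Fix $a$ and $b$. Write $G(a(t))=G_0^{1/2}\Lambda^T\Lambda G_0^{1/2}$, with $\Lambda$ lower triangular. Both $\Lambda$ and $\Lambda^{-1}$ are uniformly bounded.

The matrix $G_0^{1/2}\Delta$ is proportional to $\Delta'=\mathrm{diag}(\eta',\eta',1)$, where $\eta'\le\eta$ because $h\le\varphi''$. By triangularity, $\Delta'^{-1}\Lambda\Delta'$ and its inverse are also uniformly bounded. So $K'=\Delta'^{-1}\Lambda\Delta'K$ ranges over a fixed bounded set, and $d^9K\le C\,d^9K'$.

Now $M(t)$ is proportional to $L'^TL'$, with $L'=\Delta'K'\Delta/\eta'$. Let $U$ consist of the first two rows of $L'$, and let $v^T$ be the third. Then $L'^TL'=U^TU+vv^T$. The matrix $U$ is bounded, and $dK'_{31}dK'_{32}dK'_{33}\le\eta\,d^3v$.

Let $u_1>u_2$ be the eigenvalues of $UU^T$; they are distinct almost everywhere. We show that

$$\mathrm{vol}\{v:\ g\le\delta\}\le\frac{C\delta^2u_1^{5/2}}{u_1-u_2}. \tag{D2}$$

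By scaling and rotation, we may take $U^TU=\mathrm{diag}(1,c,0)$. By interlacing, $g\le\delta$ places the two largest eigenvalues of $U^TU+vv^T$ in $[1,1+2\delta]$ and $[1-\delta,1]$. The third lies in $[0,1]$. Evaluating the characteristic polynomial and its derivative at $1$ gives

$$(1-c)v_1^2\le2\delta^2,\qquad\big|1-c-(2-c)v_1^2-v_2^2-(1-c)v_3^2\big|\le3\delta .$$

Thus $v_1$ lies in an interval of length $2\sqrt2\,\delta/\sqrt{1-c}$. For each $v_1$, the pair $(v_2,v_3)$ lies in a region of area at most $6\pi\delta/\sqrt{1-c}$. This proves (D2).

Put $z_j=K'_{1j}+iK'_{2j}$. Then $u_1-u_2=|\eta^2(z_1^2+z_2^2)+z_3^2|$. Integrating its reciprocal over a bounded range of $z_3$ gives at most

$$C\big(1+|\ln\eta|+\big|\ln|z_1^2+z_2^2|\big|\big).$$

This is integrable over bounded $z_1,z_2$, which proves (D1).

*The tail.* Let $e^{-\gamma T}\le1/2$, and let $\varepsilon$ be small. If $g\le50\varepsilon$ at some time after $T$, the Lipschitz bound keeps $g\le C\varepsilon$ for a further time $\varepsilon$. By (D1), the probability of this event is at most

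$$C\varepsilon\int_T^\infty e^{-\gamma t}(1+\gamma t)\,dt ,$$

with $C$ independent of $T$. This extends Result 2(i) to $T=\infty$.

The number of sudden changes is uniformly bounded, so the same estimate shows that $\langle N_\infty-N_T\rangle/\varepsilon\to0$ as $T\to\infty$, uniformly in small $\varepsilon$. Hence (12) holds with $\kappa_\infty=\lim_T\kappa_T<\infty$. Result 3(i) gives $\kappa_\infty>0$.

*All strengths.* We now have (14) for $\lambda\le\lambda_0$, with some $\lambda_0>0$. For $\lambda>\lambda_0$ the upper bound is trivial. For the lower bound, put $\xi=\lambda_0/\lambda$ and consider the depolarizing map $(a,b,K)\mapsto(a,\xi b,\xi K)$.

This map takes $\Omega$ into $\Omega$ and commutes with the phase flip channel. By (3), it turns a sudden change at strength $\lambda_0$ into one at strength $\lambda$. Its Jacobian is $\xi^{12}\ge\lambda_0^{12}$. Thus $P_\infty(\lambda)\ge\lambda_0^{12}P_\infty(\lambda_0)>0$, which completes (14). ∎

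### E. Proof of Result 4

The eigenvalues of $M(t)$ are $hK_1^2e^{-4\gamma t}$, $hK_2^2e^{-4\gamma t}$ and $m$. Hence $g(\rho(t))\ge c\min\{|t-t_0|,1\}$ for some $c>0$. By Result 1, only the times $t=t_0+\varepsilon\tau$ with bounded $\tau$ need to be considered.

At fixed $n_z$, Eq. (3) shows that $J_\lambda$ increases with $K_1^2n_x^2+K_2^2n_y^2$. We may therefore take $n=\hat z\cos\theta+\hat x\sin\theta$. By symmetry, $J_\lambda$ is then an analytic function of $\xi=\cos2\theta\in[-1,1]$. Equations (6) and (B5) give

$$J_\lambda=A(\varepsilon,\tau)+\varepsilon^2\Big[(\gamma m\tau+q_1)\xi+\tfrac14q\xi^2\Big]+O(\varepsilon^3).$$

Here $A$ is analytic and independent of $\xi$, and $2q_1=Q_2(\hat z)-Q_2(\hat x)$ at time $t_0$. The error bound also holds for derivatives in $\tau$ and $\xi$.

If $q<0$, the function is strictly concave in $\xi$ for small $\varepsilon$. Its maximizer is unique, so the maximum is differentiable in time by Danskin's theorem [22].

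If $q>0$, the function is strictly convex, and the optimal axis is exactly $\hat x$ or $\hat z$. The two values cross once, transversally, at $\tau=-q_1/(\gamma m)+O(\varepsilon)$. By (B4),

$$Q_2(\hat x)=\frac{h'm^2}{8ah^2},\qquad Q_2(\hat z)=\frac{b^2m}2-\frac{b\varphi'''K_3^3}3+\frac{\varphi''''K_3^4}{24},$$

which gives Eq. (15). ∎
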